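\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\embdeg}{embdeg}

\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oA}{\overline A}

\begin{document}

\title[Generators of the normalization of a graded algebra]{The multiplicity and the generators\\ of the normalization of a graded algebra}
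\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the normalization of a standard graded domain of dimension $d$ and multiplicity $e$, over an arbitrary field, is generated as a module by at most $e^{2^{d-1}}$ elements of degree at most $e^{2^{d-1}}$. This answers a question of Ulrich and Vasconcelos, who asked for bounds that are polynomial in $e$ for fixed $d$. The main point is that, over a Noether normalization, the normalization is the syzygy module of $e+1$ forms of degree at most $\binom e2$. We also construct hypersurfaces which show that the exponent of $e$ has to grow exponentially with $d$, for the number of generators as well as for their degrees.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a reduced equidimensional standard graded algebra of dimension $d\geq 2$ and multiplicity $e$ over a field $k$, and let $\oA$ be its normalization. The ring $\oA$ is graded and finite over $A$, but as a rule it is not generated in degree one. Its size is measured by the embedding dimension $\embdim(\oA)$, the least number of homogeneous generators of the $k$-algebra $\oA$, and by the embedding degree $\embdeg(\oA)$, the least $\rho$ such that this algebra is generated in degrees at most $\rho$. Any algorithm computing the normalization has to produce an output of at least this size.

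These invariants were studied by Ulrich and Vasconcelos \cite{UV05} (see also \cite{Vas05}), who raised the following problem.

\medskip
\noindent{\bf Question.} {\it Can $\embdim(\oA)$ and $\embdeg(\oA)$ be bounded by elementary functions of $d$ and $e$ which are polynomial in $e$ for fixed $d$?}
\medskip

They gave polynomial bounds for several classes of algebras, for instance when $\oA$ is Cohen-Macaulay, and a bound of exponential type for algebras with a small singular locus in characteristic zero. Dalili and Vasconcelos \cite{DV05} bounded the length of chains of graded $(S_2)$ algebras between $A$ and $\oA$ by a quadratic function of $e$. This does not control the generators of the members of such a chain (see Example \ref{exS2}).

For the ring $A$ itself much more is known. Hoa \cite{Hoa08} bounded its Castelnuovo-Mumford regularity explicitly in terms of $d$ and $e$. For domains over an algebraically closed field, there is a bound in terms of $e$ alone by Caviglia, Chardin, McCullough, Peeva and Varbaro \cite{CCMPV19}, and there is no polynomial such bound by McCullough and Peeva \cite{MP18}. These results concern algebras generated in degree one. To our knowledge, the question on $\oA$ has remained open.

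We answer it affirmatively, with no assumption on the singularities or on the field.

\begin{theorem}\label{upper}
Let $A$ be a reduced equidimensional standard graded algebra of dimension $d\geq 2$ and multiplicity $e$ over a field. Put $\delta=d-\depth(\oA)$, so that $0\leq\delta\leq d-2$. Then $\oA$ is generated as an $A$-module by at most $e^{2^{\delta+1}}$ homogeneous elements, and $\reg(\oA)\leq e^{2^{\delta+1}}$. In particular,
$$\embdim(\oA)\leq d+e^{2^{d-1}}\qquad\text{and}\qquad \embdeg(\oA)\leq e^{2^{d-1}}.$$
\end{theorem}

The bounds come from a description of $\oA$ as a module over a Noether normalization.

\begin{theorem}\label{structure}
Let $A$ be as in Theorem \ref{upper}, with $k$ infinite, and let $S\subset A$ be a Noether normalization generated by linear forms. There exist an integer $0\leq c\leq\binom e2$ and forms $f_0,\ldots,f_e\in S_c$ without a common factor which give an exact sequence of graded $S$-modules
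\begin{equation}\label{eqsyz}
0\longrightarrow \oA\longrightarrow S^{e+1}\xrightarrow{\ (f_0,\ldots,f_e)\ } S(c).
\end{equation}
\end{theorem}

The bounds on the number and on the degree of these forms do not involve $d$. Hence the solution of Stillman's problem by Ananyan and Hochster \cite{AH20} applies, and we get the next statement.

\begin{corollary}\label{stillman}
For $A$ as in Theorem \ref{upper}, the number of generators of the $A$-module $\oA$, the regularity of $\oA$ and the difference $d-\depth(\oA)$ are bounded by a function of $e$ alone.
\end{corollary}

It is natural to ask whether the exponent $2^{d-1}$ in Theorem \ref{upper} can be replaced by a constant, or at least by a polynomial in $d$. For the degrees of the generators, the exponent $2$ suffices when the characteristic is zero and $\Proj\oA$ has only finitely many non-rational singularities (Proposition \ref{rational}). In general no such improvement is possible, even for hypersurfaces.

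\begin{theorem}\label{lower}
Let $k$ be an algebraically closed field, let $d\geq 10$ and put $m=\lfloor d/2\rfloor-4$. There is a constant $\epsilon>0$, depending only on $d$, with the following property. For infinitely many $e$ there is an irreducible form $F\in k[T_0,\ldots,T_d]$ of degree $e$ such that $A=k[T_0,\ldots,T_d]/(F)$ satisfies
$$\embdim(\oA)\geq \epsilon\, e^{2^{m-1}}\qquad\text{and}\qquad \embdeg(\oA)\geq \epsilon\, e^{2^{m}}.$$
\end{theorem}

So for both invariants the best exponent of $e$ lies between $2^{\lfloor d/2\rfloor-5}$ and $2^{d-1}$. We do not determine it exactly.

The paper is organized as follows. Section 2 contains the facts on reflexive modules and on regularity that we need. Theorem \ref{structure} is proved in Section 3, and Theorem \ref{upper} and its consequences in Section 4. The hypersurfaces of Theorem \ref{lower} are constructed in Section 5.

\section{Preliminaries}

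\subsection{Noether normalization and reflexive modules}
Let $S=k[T_1,\ldots,T_d]$ be a standard graded polynomial ring with $d\geq2$, let $K$ be its fraction field and $\bP=\Proj S$. For a finitely generated graded $S$-module $M$, we write $M^*=\Hom_S(M,S)$ and we denote by $\nu_S(M)$ the minimal number of generators. We use the following standard facts.
\begin{itemize}
\item The kernel of a map from a finite free module to a torsion-free module is reflexive.
\item A graded reflexive module of rank one is free.
\item If $M$ is reflexive and $U\subset\bP$ is open with complement of codimension at least $2$, then $M=\bigoplus_jH^0(U,\widetilde M(j))$. If the codimension is at least $3$, then moreover $H^1(U,\cO(j))=0$ for all $j$.
\end{itemize}

Let $A$ be as in Theorem \ref{upper} and suppose that $S\subset A$ is a Noether normalization generated by linear forms. Then $A$ is a torsion-free $S$-module of rank $e$. The ring $\oA$ is the product of the normalizations of the irreducible components of $A$, and each factor is a graded normal domain which is a finite extension of $S$. Hence $\oA$ is a reflexive $S$-module of rank $e$, and $\depth(\oA)\geq 2$.

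The next lemma describes torsion-free modules with one generator more than their rank. Cuong and Kwak use the same consequence of unique factorization for the coordinate rings of varieties of almost maximal degree, see \cite[Step 3 in the proof of Theorem 5.1]{CK20}.

\begin{lemma}\label{onerelation}
Let $M$ be a torsion-free graded $S$-module of rank $e$ generated by $e+1$ elements of degree $0$. Then their module of relations is freely generated by one vector $(f_0,\ldots,f_e)$ of forms of the same degree $c\geq0$ without a common factor.
\end{lemma}
\begin{proof}
The kernel of $S^{e+1}\to M$ is reflexive of rank one, hence free. A generator divided by a common factor of its entries is again a relation, because $M$ is torsion-free.
\end{proof}

We also need the usual dimension count for general sections, which holds in every characteristic.

\begin{lemma}\label{general}
Let $k$ be infinite, $U\subset \bP$ open, and $\mathcal F$ a vector bundle of rank $r$ on $U$ generated by a finite-dimensional space $V$ of sections. For $s$ general elements of $V$, the map $\cO_U^s\to\mathcal F$ has maximal rank outside a closed subset of codimension at least $|r-s|+1$.
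\end{lemma}
\begin{proof}
The $r\times s$ matrices of non-maximal rank have codimension $|r-s|+1$. Hence so does the locus in $U\times V^s$ where the rank is not maximal. Now take a general fiber over $V^s$.
\end{proof}

\subsection{Regularity and Betti numbers}
We write $\beta_i(M)=\dim_k\Tor_i^S(M,k)$. The regularity estimate in the following lemma is due to Caviglia and Sbarra \cite{CS05}. We repeat their induction because we need its intermediate quantities to estimate $\beta_2$, which is done as in Conca-Herzog-Hibi \cite{CHH04}.

\begin{lemma}\label{CS}
Let $k$ be infinite and let $I\subset S$ be an ideal of height at least $2$ generated by forms of degree $c\geq1$. Suppose that $n=\pd_S(S/I)\geq3$. Then
$$\reg(S/I)+1\leq (c+1)^{2^{n-2}}\qquad\text{and}\qquad \beta_2(S/I)\leq\binom n2(c+1)^{2^{n-2}}.$$
\end{lemma}
\begin{proof}
Factoring out linear forms that are regular on $S/I$ changes neither the graded Betti numbers nor the height. So we may assume that $d=n$. Choose general coordinates and put $R_i=S/(I,T_{i+1},\ldots,T_n)$. Then $J_i=(0:_{R_i}T_i)$ has finite length. Let $\fm$ be the irrelevant ideal and set
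$$\lambda_i=\dim_kJ_i,\quad h_i=\dim_kH^0_\fm(R_i),\quad r_i=\max\{c-1,\reg(R_i)\},\quad b_i=h_i+r_i+1.$$
The ring $R_2$ is Artinian, so it is a quotient of $k[T_1,T_2]$ by an ideal containing two coprime forms of degree $c$. Thus $h_2\leq c^2$, $r_2\leq 2c-2$ and $b_2\leq(c+1)^2$. We claim that for $3\leq i\leq n$,
\begin{equation}\label{eqrec}
\lambda_i\leq h_{i-1},\qquad h_i\leq(r_i+1)\lambda_i,\qquad r_i\leq r_{i-1}+\lambda_i.
\end{equation}

Let $H=H^0_\fm(R_i)$. Since $J_i\subset H$, we have $\lambda_i=\dim_kH/T_iH$. As $T_i$ is regular on $R_i/H$, the module $H/T_iH$ embeds in $H^0_\fm(R_{i-1})$. This is the first inequality. The second one holds because $T_i^{r_i+1}H=0$. For the third one, consider the exact sequences
$$0\to J_i(-1)\to R_i(-1)\to T_iR_i\to0,\qquad 0\to T_iR_i\to R_i\to R_{i-1}\to0$$
of modules over $k[T_1,\ldots,T_i]$. By the second sequence $\Tor_1(T_iR_i,k)$ lives in degrees at most $r_{i-1}+2$. So by the first one $J_i$ is generated in degrees at most $r_{i-1}+1$. Hence, if $J_i$ vanishes in some degree $j\geq r_{i-1}+1$, it vanishes in all higher degrees. The top degree of $J_i$ is therefore at most $r_{i-1}+\lambda_i$. Now use $\reg(R_i)=\max\{\reg(J_i),\reg(R_{i-1})\}$.

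From (\ref{eqrec}) we get $r_i+1\leq b_{i-1}$ and $\lambda_i+1\leq b_{i-1}$, and then $b_i\leq(r_i+1)(\lambda_i+1)\leq b_{i-1}^2$. So $b_i\leq(c+1)^{2^{i-1}}$, and each of the numbers $r_n+1$, $h_2$, $\lambda_3,\ldots,\lambda_n$ is at most $(c+1)^{2^{n-2}}$.

Finally, there are exact sequences of Koszul homology
$$H_1(T_1,\ldots,T_{i-1};J_i)\to H_2(T_1,\ldots,T_i;R_i)\to H_2(T_1,\ldots,T_{i-1};R_{i-1}).$$
They give $\beta_2(S/I)\leq h_2+\sum_{i=3}^n(i-1)\lambda_i$, and the second assertion follows.
\end{proof}

\noindent{\bf Notations and conventions.}
\begin{itemize}
\item The depth and the regularity of $\oA$ are those of the graded $A$-module $\oA$, defined by local cohomology. They can be computed over any Noether normalization generated by linear forms.
\item For a coherent sheaf $\mathcal F$ on $\bP$ we write $\mathcal F^\vee=\mathcal Hom(\mathcal F,\cO_\bP)$. The sheaf $\mathcal F$ is $0$-regular if $H^i(\mathcal F(-i))=0$ for $1\leq i\leq d-1$. It is then globally generated \cite[Theorem 1.8.3]{Laz04}.
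\item Projective bundles parametrize quotients of rank one.
\end{itemize}

\section{The normalization as a module of syzygies}

Although $\oA$ can have generators of very large degree, its dual is determined by its elements of degree zero. For smooth coverings of projective space this goes back to Lazarsfeld \cite{Laz80}. In characteristic zero the argument below is the global generation of direct images of canonical sheaves, as in Koll\'ar \cite{Kol86}. In positive characteristic we replace the resolution of singularities by the Frobenius map, following the method of Smith \cite{Smi97} and Keeler \cite{Kee08} for Fujita's conjecture.

\begin{proposition}\label{dual}
Let $k$ be any field and let $B$ be a graded normal domain which is a finite extension of $S$. Put $\cB=\widetilde B$. Then $\cB^\vee$ is generated by $(B^*)_0=H^0(\bP,\cB^\vee)$ outside a closed subset of $\bP$ of codimension at least $2$.
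\end{proposition}
\begin{proof}
It suffices to find a $0$-regular sheaf $\cW$ with a map $\cW\to\cB^\vee$ which is surjective in codimension one. Let $Y=\Proj B$ and let $\pi:Y\to\bP$ be the finite morphism with $\pi_*\cO_Y=\cB$. Recall that $\omega_\bP=\cO(-d)$.

\smallskip
\noindent Case 1: $k$ has characteristic zero.

Let $\widetilde Y\to Y$ be a projective resolution of singularities, let $g:\widetilde Y\to\bP$ be the composite map and put $\cW=(g_*\omega_{\widetilde Y})(d)$. The line bundle $g^*\cO(1)$ is nef and big. By the Grauert-Riemenschneider and Kawamata-Viehweg theorems \cite[Section 4.3]{Laz04}, the higher direct images of $\omega_{\widetilde Y}$ vanish and
$$H^i(\bP,\cW(-i))=H^i(\widetilde Y,\omega_{\widetilde Y}\otimes g^*\cO(d-i))=0\qquad\text{for }1\leq i\leq d-1.$$
There is a natural inclusion $\cW\subset(\pi_*\omega_Y)(d)=\cB^\vee$. It is an equality outside the image of the singular locus of $Y$, which has codimension at least $2$ since $Y$ is normal.

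\smallskip
\noindent Case 2: $k$ has characteristic $p>0$.

The graded $S$-algebra $B$ is obtained by base change from a finitely generated subfield of $k$. The algebra over this subfield is a normal domain by faithfully flat descent, and the assertion is preserved by extension of the field. So we may assume that $[k:k^p]<\infty$.

Let $q$ be a power of $p$ and let $\phi:\bP\to\bP$ be the $q$-th power Frobenius map, which is finite. The $q$-th power map $\cB\to\phi_*\cB$ is $\cO_\bP$-linear and injective, and its cokernel is torsion-free. Indeed, suppose that $s^qb=b_1^q$ for local sections $b,b_1$ of $\cB$ and $s\neq0$ of $\cO_\bP$. Then $b_1/s$ is a section of $\cB$ by normality, and $b=(b_1/s)^q$. Hence $\cB\to\phi_*\cB$ splits at every point of codimension one, and the dual map
$$\cW:=(\phi_*\cB)^\vee\longrightarrow\cB^\vee$$
is surjective at these points. Since $\phi^!\omega_\bP\simeq\omega_\bP$, duality for the finite map $\phi$ gives
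$$\cW(-d)=\mathcal Hom(\phi_*\cB,\omega_\bP)\simeq\phi_*(\cB^\vee(-d)).$$
By the projection formula, $H^i(\cW(-i))\simeq H^i(\cB^\vee(q(d-i)-d))$. For large $q$ this is zero for all $1\leq i\leq d-1$, by Serre's vanishing theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{structure}]
Put $B=\oA$ and $\cB=\widetilde B$, and apply Proposition \ref{dual} to each factor of $B$. Outside a closed subset of codimension at least $2$, the sheaf $\cB^\vee$ is locally free of rank $e$ and generated by $(B^*)_0$. Let $M\subset B^*$ be the submodule generated by general elements $\varphi_0,\ldots,\varphi_e\in(B^*)_0$. By Lemma \ref{general}, the support of $B^*/M$ has codimension at least $2$. Therefore $M^*=B^{**}=B$. Lemma \ref{onerelation} gives an exact sequence
\begin{equation}\label{eqM}
0\longrightarrow S(-c)\xrightarrow{\ (f_0,\ldots,f_e)^t\ }S^{e+1}\longrightarrow M\longrightarrow0,
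\end{equation}
and its dual is (\ref{eqsyz}).

It remains to bound $c$. Let $L=A\otimes_SK$ and let $L_j\subset L$ be the $K$-span of the elements of $A$ of degree at most $j$. Since $L_{j+1}=L_j+A_1L_j$, the spaces $L_j$ increase strictly until they reach $L$. So $L$ has a $K$-basis of homogeneous elements $a_1,\ldots,a_e\in A$ with
\begin{equation}\label{eqbasis}
\deg(a_i)\leq i-1.
\end{equation}
The $e\times(e+1)$ matrix $(\varphi_j(a_i))$ has rank $e$. Its signed maximal minors form a nonzero relation among the $\varphi_j$, of degree $\sum_i\deg(a_i)\leq\binom e2$. This relation is a multiple of $(f_0,\ldots,f_e)$, whence $c\leq\binom e2$.
\end{proof}

\begin{example}
Let $A=k[s^3,s^2t,t^3]$, generated in degree one, and let $S=k[x,y]$ with $x=s^3$, $y=t^3$. Then $\oA\simeq S\oplus S(-1)^2$ is the syzygy module of $(0,x^2,xy,y^2)$, and $c=2$.

In general, (\ref{eqM}) shows that $\det(\cB^\vee)=\cO(c)$. If $A$ is a normal hypersurface of degree $e$, then $\oA\simeq\bigoplus_{i=0}^{e-1}S(-i)$ and $c=\binom e2$. So the bound on $c$ is attained.
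\end{example}

\section{Upper bounds in terms of the multiplicity}

In this section we deduce Theorem \ref{upper} and Corollary \ref{stillman}. We then consider affine algebras and algebras with mild singularities.

\begin{proof}[\bf Proof of Theorem \ref{upper}]
Normalization commutes with the extension $k\subset k(t)$, and this extension preserves the multiplicity, the depth, the regularity and the number of module generators. So for the first assertion we may assume that $k$ is infinite. Let $S$ be as in Theorem \ref{structure} and put $B=\oA$. We show that
\begin{equation}\label{eqgoal}
\nu_S(B)\leq e^{2^{\delta+1}}\qquad\text{and}\qquad\reg(B)\leq e^{2^{\delta+1}}.
\end{equation}

If $\delta=0$, then $B$ is free of rank $e$. By (\ref{eqbasis}), its elements of degree at most $e-1$ generate a submodule of full rank. So all basis elements have degree at most $e-1$, and (\ref{eqgoal}) holds.

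Suppose that $\delta\geq1$. Then $B$ is not free, so $c\geq1$ and $e\geq2$. The ideal $I=(f_0,\ldots,f_e)$ has height at least $2$. By (\ref{eqsyz}), the module $B$ is the direct sum of $S^{e+1-\nu_S(I)}$ and the second syzygy module of $S/I$, twisted by $c$. Since $\pd_S(B)=\delta$, it follows that
$$\pd_S(S/I)=\delta+2,\qquad \nu_S(B)\leq e-1+\beta_2(S/I),\qquad\reg(B)\leq\reg(S/I)+1.$$
We have $c+1\leq\binom e2+1\leq e^2/2$. Lemma \ref{CS} now gives $\reg(B)\leq(e^2/2)^{2^\delta}$ and
$$\nu_S(B)\leq\left(1+\binom{\delta+2}2\right)\left(\frac{e^2}2\right)^{2^\delta}\leq e^{2^{\delta+1}},$$
because $1+\binom{\delta+2}2\leq2^{2^\delta}$ for $\delta\geq1$. This proves (\ref{eqgoal}), and with it the first assertion.

Now let $k$ be arbitrary. As $A$ is generated in degree one, the bound on $\embdeg(B)$ follows from the bound on the regularity. The algebra $B$ is generated by a basis of $A_1$ together with a minimal system of generators of the $A$-module $B$. Hence
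$$\embdim(B)\leq\dim_kA_1+\dim_kB/A_+B.$$
The right-hand side can be computed over $k(t)$, where $S$ is available. A linear form of $A$ either contributes to $B/S_+B$ or lies in $S_1B_0$. If $B_0=k$, the right-hand side is therefore at most $d+\nu_S(B)$. In general, $B_0$ is a product of fields, and we argue instead as follows. Each factor of $B$ is generated by its degree zero field $k'$ and by a $k'$-basis of its irrelevant ideal modulo the square. Over $k(t)$ we see that this basis has at most $d+\nu-[k':k]$ elements, where $\nu$ is the number of generators of the factor over $S$, and that at least $d$ of them are linear. Take $d$ linear basis elements in each factor and add them up across the factors, which gives $d$ elements of $B_1$. These, the remaining basis elements and a $k$-basis of $B_0$ generate $B$, since $B_0$ contains the idempotents. Thus $\embdim(B)\leq d+\nu_S(B)$ in all cases.
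\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{stillman}]
By \cite{AH20}, the projective dimension of an ideal generated by $n$ forms of degree at most $c$ in a polynomial ring over a field is bounded by a function of $n$ and $c$ alone. If $\delta\geq1$, then $\delta+2=\pd_S(S/I)$, where $I$ is generated by $e+1$ forms of degree at most $\binom e2$. So $\delta$ is bounded in terms of $e$, and we conclude by Theorem \ref{upper}.
\end{proof}

\begin{corollary}
Let $R$ be the coordinate ring of an integral affine variety of dimension $n\geq1$ whose projective closure has degree $e$. Then the normalization of $R$ is generated as an $R$-module by at most $e^{2^n}$ elements.
\end{corollary}
\begin{proof}
Let $A$ be the homogeneous coordinate ring of the projective closure, so that $R=(A_x)_0$ for a linear form $x$. The normalization of $R$ is $(\oA_x)_0$. It is generated by the elements $b/x^{\deg(b)}$, where $b$ runs through homogeneous generators of the $A$-module $\oA$.
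\end{proof}

For mild singularities, the exterior power argument of Lazarsfeld \cite{Laz87} gives much smaller bounds.

\begin{proposition}\label{rational}
Let $A$ be as in Theorem \ref{upper}. Assume that $k$ has characteristic zero and that $\Proj\oA$ has rational singularities outside a finite set. Then $\reg(\oA)\leq\binom e2$.
\end{proposition}
\begin{proof}
Outside a finite set, $\cB$ is locally free and the inclusion $\cW\subset\cB^\vee$ from Case 1 of Proposition \ref{dual} is an equality. So $\cB^\vee$ is $0$-regular, and it has a resolution whose $i$-th term is a sum of copies of $\cO(-i)$. The tensor product of this resolution with $(\cB^\vee)^{\otimes j}$ is exact outside a finite set. By induction on $j$, all tensor powers of $\cB^\vee$ are $0$-regular, and hence so is the direct summand $\bigwedge^{e-1}\cB^\vee$. The natural map $\bigwedge^{e-1}\cB^\vee\to\cB(c)$ is an isomorphism outside a finite set, so $\cB(c)$ is $0$-regular. Since $\depth(\oA)\geq2$, we get $\reg(\oA)\leq c$.
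\end{proof}

The next example shows that Theorem \ref{upper} does not extend to the $(S_2)$ algebras between $A$ and $\oA$.

\begin{example}\label{exS2}
Let $y=s^5$, $z=t^5$ and $w_i=s^{5-i}t^i$ for $1\leq i\leq4$, and let $x$ be another variable. Give all these elements degree one. Put $S=k[x,y,z]$ and $A=S[w_4]$, so that $d=3$, $e=5$ and $\oA=S\oplus\bigoplus_iSw_i$. The submodule $\mathfrak c=z\oA+Sw_4$ is an ideal of $\oA$ containing $w_2^2$, $w_2w_3$ and $w_3^2$. For $N\geq1$ let
$$B_N=S+S\eta+\mathfrak c,\qquad\text{where }\eta=x^Nw_2+y^Nw_3.$$
This is a graded ring between $A$ and $\oA$. It satisfies $(S_2)$, because $\oA/B_N$ is a torsion-free module over $S/(z)$. As $B_N/\mathfrak c=k[x,y][\eta]/(\eta^2)$, we have $\embdeg(B_N)\geq N+1$.
\end{example}

\section{Hypersurfaces with a large normalization}

In this section $k$ is algebraically closed. Theorem \ref{structure} turns a normalization into a module of syzygies. To prove Theorem \ref{lower} we go the other way.

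We first need systems of linear equations with complicated solutions. The repeated squaring below is the principle of the examples of Mayr and Meyer \cite{MM82}, and a version costing two variables for each squaring is due to Yap \cite{Yap91}. Since we may use many equations, and since we must also count generators, we give a direct construction. All systems of linear equations have zero right-hand side, and their coefficients are polynomials which need not be homogeneous.

\begin{lemma}\label{squaring}
Let $m\geq0$, $D\geq2$ and $N=D^{2^m}$. Let $P$ be a polynomial ring over $k$ and let $a$ be one of its variables. Put $P_m=P[x_1,y_1,\ldots,x_m,y_m]$ and $\mathfrak a_m=(x_1,y_1,\ldots,x_m,y_m)$. There is a system $\Sigma_m(a;f,f')$ of linear equations over $P_m$, in unknowns $f,f'$ and some auxiliary unknowns, such that:
\begin{enumerate}[(a)]
\item the coefficients have degree at most $D$, and the numbers of equations and of unknowns depend only on $m$;
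\item the pairs $(f,f')\bmod\mathfrak a_m$ coming from solutions are exactly the pairs $(h,a^Nh)$ with $h\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=0$ take the equation $f'-a^Df=0$. Assume that the lemma holds for $m$ and for every polynomial ring. We apply it to $P'=P[x,y]$, where $x=x_{m+1}$ and $y=y_{m+1}$, so that $P'_m=P_{m+1}$. Let $\Sigma_{m+1}(a;f,f')$ consist of the three systems
$$\Sigma_m(a;g,g_1),\qquad\Sigma_m(y;f,g_2),\qquad\Sigma_m(x;f',g_3)$$
in disjoint sets of unknowns, together with the condition $yg-xg_1-g_2+g_3\in\mathfrak a_mP_{m+1}$. This condition is one linear equation with $2m$ further unknowns, so (a) holds.

By induction, the images in $P'$ of the triples $(f,f',g)$ coming from solutions are exactly the triples of elements of $P'$ with
\begin{equation}\label{eqsq}
(y-a^Nx)g=y^Nf-x^Nf'.
\end{equation}
Let $h,h'\in P$ be the values of $f,f'$ at $x=y=0$. Take the part of degree $N$ in $x,y$ of (\ref{eqsq}), and then substitute $x=1$, $y=a^N$. This gives $h'=a^{N^2}h$. Conversely, $y-a^Nx$ divides $y^N-a^{N^2}x^N$, so (\ref{eqsq}) has a solution with $f=h$ and $f'=a^{N^2}h$ for every $h\in P$.
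\end{proof}

\begin{lemma}\label{matrix}
Let $P=k[a,b,u,v]$ and keep the notations of Lemma \ref{squaring}. There is an $s'\times s$ matrix $\Phi$ over $P_m$ with entries of degree at most $D$, where $s,s'\geq1$ depend only on $m$, with the following property. The first coordinates of the elements of $\ker\Phi$, after all variables except $b$ and $v$ are set to zero, form the ideal $(b,v)^N$ of $k[b,v]$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the matrix of the systems $\Sigma_m(a;f_1,f_1')$ and $\Sigma_m(b;f_2,f_2')$, together with the condition $f_1'-f_2'\in(av-bu)+\mathfrak a_m$. Take $f_1$ as the first unknown. Modulo $\mathfrak a_m$, the first coordinates of the solutions form the ideal
$$\mathfrak b=\{h\in P:\ a^Nh\in(b^N,\,av-bu)\}.$$
We have $a^Nv^ib^{N-i}\equiv a^{N-i}u^ib^N$ modulo $av-bu$, so $(b,v)^N\subset\mathfrak b$. Now grade $P$ by the degree in $b,v$. If $h\in\mathfrak b$ and $h_j$ is its component of degree $j<N$, then $av-bu$ divides $a^Nh_j$, and hence divides $h_j$. So $\mathfrak b\subset(b,v)^N+(a,u)$.
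\end{proof}

The last lemma is needed to pass from module generators to algebra generators. Its proof adapts Benson's identity from the proof of Noether's degree bound (see \cite{Fog01}).

\begin{lemma}\label{cube}
Let $C$ be a graded domain which is a finite extension of $S$ of rank $3$. Then $C_+^3\subset S_+C$.
\end{lemma}
\begin{proof}
Let $L$ be the fraction field of $C$ and let $L'$ be its normal closure over $K$. The algebra $L\otimes_KL'$ has length $3$ and all its residue fields are $L'$. A composition series therefore gives $K$-embeddings $\sigma_1,\sigma_2,\sigma_3:L\to L'$, not necessarily distinct, such that
$$\prod_{i=1}^3(c_i\otimes1-1\otimes\sigma_i(c_i))=0\qquad\text{for all }c_1,c_2,c_3\in L.$$
Let $C'\subset L'$ be the finite $S$-algebra generated by the conjugates of $C$. A regular ring containing a field is a direct summand of each of its finite extensions \cite{Hoc73}. So there is an $S$-linear retraction $C'\to S$, which extends to a $K$-linear map $\tau:L'\to K$. Take homogeneous $c_1,c_2,c_3\in C_+$ and apply $1\otimes\tau$ to the identity. This writes $c_1c_2c_3$ as an $S$-linear combination of the products over proper subsets of the three factors. The component of degree $\deg(c_1c_2c_3)$ of this relation has its coefficients in $S_+$.
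\end{proof}

We now prove Theorem \ref{lower}. The reduction to rank two in Step 2 is that of Bruns \cite{Bru76}, and Step 3 uses the description of triple covers by binary cubic forms, as in Miranda \cite{Mir85}.

\begin{proof}[\bf Proof of Theorem \ref{lower}]
We have $m\geq1$ and $d\geq2m+8$. Let $D\geq2$ and $N=D^{2^m}>D$, and let $\Phi$ be the matrix of Lemma \ref{matrix}. We take as variables of $S$ the $2m+4$ variables of $P_m$, four variables $w,z_1,z_2,z_3$, and one more if $d$ is odd.

\medskip
\noindent Step 1. We construct a reflexive module with many generators of large degree.

Let $\Phi^h$ be obtained by homogenizing all entries of $\Phi$ to degree $D$ with the variable $w$. Let $\mathbf 1$ be the identity matrix of size $s'$, and let $Z$ be the kernel of
$$\Psi=\left(\Phi^h\mid z_1^D\mathbf 1\mid z_2^D\mathbf 1\mid z_3^D\mathbf 1\right):S^{s+3s'}\longrightarrow S(D)^{s'}.$$
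Then $Z$ is reflexive of rank $r=s+2s'\geq3$. On $U_0=\bP\setminus V(z_1,z_2,z_3)$ the map $\Psi$ is surjective, so $\widetilde Z$ is locally free there, with determinant $\cO(-s'D)$. Moreover, $\widetilde Z(D)$ is generated on $U_0$ by $Z_D$. Indeed, $z_i^D$ times any column of $\Psi$ is a combination of the columns of the block $z_i^D\mathbf 1$. These relations have degree $D$, and they generate $\widetilde Z$ where $z_i\neq0$.

Let $S\to k[b,v]$ be the ring map fixing $b,v$, sending $w$ to $1$ and the other variables to $0$. Let $\chi:Z\to k[b,v]$ be the first coordinate followed by this map. Setting $w=1$ and setting the other variables outside $P_m$ to zero maps $Z$ to $\ker\Phi$. This map is onto, since every element of $\ker\Phi$ can be homogenized. By Lemma \ref{matrix},
\begin{equation}\label{eqchi}
\chi(Z)=(b,v)^N.
\end{equation}
As $\chi$ does not raise degrees, it kills $Z_j$ for all $j<N$.

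\medskip
\noindent Step 2. We reduce the rank to two.

Let $E$ be the cokernel of the map $S(-D)^{r-2}\to Z$ given by $r-2$ general elements of $Z_D$. By Lemma \ref{general} this map is injective, and $\cG=\widetilde E(D)$ is locally free of rank $2$ on an open set $U_1\subset U_0$ whose complement in $\bP$ has codimension at least $3$. On $U_1$, the bundle $\cG$ is generated by $E_D$ and
$$\det\cG=\cO(\gamma),\qquad\text{where }\gamma=(r-s')D=(s+s')D.$$
For every open $U\subset U_1$ with complement of codimension at least $3$ in $\bP$, the reflexivity of $Z$ and the vanishing of the groups $H^1(U,\cO(j))$ give $E=\bigoplus_jH^0(U,\widetilde E(j))$.

Since $D<N$, the map $\chi$ factors through $E$. The images of a minimal homogeneous system of generators of $E$ generate $(b,v)^N$ by (\ref{eqchi}), so at least $N+1$ of them are nonzero. Therefore
\begin{equation}\label{eqE}
\dim_k(E/S_+E)_{\geq N}\geq N+1.
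\end{equation}

\medskip
\noindent Step 3. We realize $E$ as a quotient of a normal domain of rank three.

Let $\varpi:\bP(\cG)\to U_1$ be the projective bundle, with tautological line bundle $\xi$. It embeds in $U_1\times\bP(E_D)$, so the sections of $\xi^3\otimes\varpi^*\cO(1)$ coming from $\Sym^3(E_D)\otimes S_1$ form a very ample linear system. By Bertini's theorems \cite{Jou83}, a general member is smooth and irreducible. The corresponding section of the rank $4$ bundle $(\Sym^3\cG)(1)$ vanishes in codimension at least $4$, by Lemma \ref{general}. Let $U\subset U_1$ be the complement of its zero locus, and let $Y$ be the part of the chosen member lying over $U$. Then $\pi:Y\to U$ is finite and flat of degree $3$. By relative duality,
$$R^1\varpi_*\xi^{-3}\simeq(\cG\otimes\det\cG)^\vee\simeq\cG(-2\gamma).$$
So the structure sequence of the divisor $Y$ gives an exact sequence
\begin{equation}\label{eqtriple}
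0\longrightarrow\cO_U\longrightarrow\pi_*\cO_Y\longrightarrow\cG(-2\gamma-1)|_U\longrightarrow0.
\end{equation}
Put $C=\bigoplus_jH^0(Y,\pi^*\cO(j))$ and $\alpha=2\gamma+1-D>0$. Taking sections in (\ref{eqtriple}), we obtain
\begin{equation}\label{eqC}
0\longrightarrow S\longrightarrow C\longrightarrow E(-\alpha)\longrightarrow0.
\end{equation}
Let $\widehat U\subset\Spec S$ be the punctured cone over $U$. Then $C$ is the ring of regular functions on the smooth irreducible variety $\widehat Y=Y\times_U\widehat U$, which is the part of $\Spec C$ over $\widehat U$. Hence $C$ is a graded normal domain, finite of rank $3$ over $S$, with $C_0=k$.

\medskip
\noindent Step 4. We pass to a standard graded hypersurface.

Choose $\ell\in\{2\gamma+1,2\gamma+2\}$ invertible in $k$. The linear system $C_\ell$ is very ample on $Y$. To see this, let $T$ be a variable of $S$. Where $T\neq0$, the functions in $T^{-\ell}C_\ell$ include the affine coordinates of $U$, and by (\ref{eqtriple}) they generate $\pi_*\cO_Y$ as an $\cO_U$-module. So a general $\theta\in C_\ell$ has a smooth zero scheme on $Y$. Also $\theta\notin S$, by (\ref{eqC}). Put
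$$B=C[t]/(t^\ell-\theta),\qquad A=S[t]\subset B,\qquad\text{with }\deg(t)=1.$$
The ring $B$ is free over $C$, so it satisfies $(S_2)$. It is smooth over $k$ at all points lying over $\widehat U$, because $\ell$ is invertible and $\theta$ has a smooth zero scheme on $\widehat Y$. Hence $B$ is normal, and it is a domain since $B_0=k$.

The element $\theta$ is not in $K$, so it generates the fraction field of $C$, which has degree $3$ over $K$. Thus $A$ and $B$ have the same fraction field, and $B=\oA$. The standard graded domain $A$ has dimension $d$ and $d+1$ generators. So it is a hypersurface, of degree
$$e=\operatorname{rank}_S(B)=3\ell.$$
Note that $D\leq e\leq\kappa D$, where $\kappa=6(s+s'+1)$ depends only on $d$.

\medskip
\noindent Step 5. We count the generators of the algebra $B$.

Suppose that $B$ is generated by $n$ homogeneous elements of positive degrees at most $\rho$. Since $B/tB=C/\theta C$, the algebra $C$ is generated by $n+1$ homogeneous elements of positive degrees at most $\max\{\rho,\ell\}$. By Lemma \ref{cube}, the space $C/S_+C$ is spanned by the products of at most two of these elements. On the other hand, it maps onto $(E/S_+E)(-\alpha)$ by (\ref{eqC}). Comparing with (\ref{eqE}), we find
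$$\binom{n+3}2>N\qquad\text{and}\qquad2\max\{\rho,\ell\}\geq N.$$
For large $D$ we have $N\geq D^2>2\ell$, and therefore $n\geq\sqrt N$ and $\rho\geq N/2$. Finally $N\geq(e/\kappa)^{2^m}$, so the theorem holds with $\epsilon=\frac12\kappa^{-2^m}$.
\end{proof}

\end{document}
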